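\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\BPGD}{\ensuremath{\mathtt{BPGD}}}
\newcommand{\Repair}{\ensuremath{\mathtt{Repair}}}
\newcommand{\F}{\boldsymbol F}
\newcommand{\V}{\boldsymbol V}
\newcommand{\TT}{\mathbb T}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\logit}{logit}

\begin{document}
\title{The order of the threshold of Belief Propagation guided decimation\\ on random $k$-SAT}
\author{Claude}
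\date{Autonomous unpublished manuscript}

\begin{abstract}
Belief Propagation Guided Decimation is known to fail on random $k$-SAT once the clause density exceeds a large constant times $2^k/k$. We prove a positive result of the same order. For every $k\geq3$ and all densities up to $c\,2^k/k$, where $c>0$ is an absolute constant, the algorithm with $\omega$ rounds of message passing leaves at most a $2^{-k-\omega}+o(1)$ fraction of the clauses unsatisfied. For large $\omega$, changing an arbitrarily small fraction of the variables turns its output into a satisfying assignment. Conversely, at density $\rho\,2^k/k$ with $\rho$ large the algorithm hardly beats a random guess, for any fixed $\omega$. This confirms, up to a constant factor and for a bounded number of rounds, the threshold predicted by Ricci-Tersenghi and Semerjian.
\end{abstract}
\maketitle

\section{Introduction and results}

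\subsection{Background and motivation}
Belief Propagation Guided Decimation (`\BPGD') attacks a constraint satisfaction problem by fixing its variables one at a time. Each variable is set according to an estimate of its marginal, obtained by message passing. The algorithm originates in statistical physics, and on random $k$-SAT with small $k$ it does very well in experiments. Montanari, Ricci-Tersenghi and Semerjian \cite{MRS,RTS} developed a heuristic analysis, according to which \BPGD\ works up to a clause density of order $2^k/k$ and no further.

Only the negative half of this prediction has been proved: Coja-Oghlan \cite{CO17} showed that \BPGD\ fails at densities above $\rho_02^k/k$ for some constant $\rho_0$. For random $k$-XORSAT both halves are known, as Chatterjee, Coja-Oghlan, Kang, Krieg, Rolvien and Sorkin \cite{XOR} found the exact threshold. Their proof rests on the fact that all messages equal $0$, $1/2$ or $1$, which reduces \BPGD\ to Unit Clause Propagation. No such reduction exists for $k$-SAT, and they single out this case, for arbitrary $k\geq3$, as an outstanding challenge. To our knowledge there has been no positive result on \BPGD\ for random $k$-SAT at any density comparable to $2^k/k$.

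Two standard approaches are unavailable. The method of differential equations needs the simplified formula to stay uniformly random, whereas every decision of \BPGD\ depends on a large neighbourhood. Worst-case decay of correlations breaks down at far lower densities \cite{MS}. In this paper we introduce a different method, which reaches the predicted order of magnitude for all $k\geq3$.

Let $k\geq3$ and $d>0$ be fixed. The random formula $\F$ has variables $x_1,\ldots,x_n$ and $\Po(dn/k)$ independent clauses. Each clause is a uniformly random ordered $k$-tuple of literals on distinct variables. Thus $d$ is the average degree and $d/k$ is the clause density. We write
\[\rho=d/2^k,\]
so that the density equals $\rho\,2^k/k$.

\subsection{Belief Propagation Guided Decimation}
Consider a $k$-CNF in which some variables have already received a value in $\{0,1\}$. Let $\partial a$ be the set of variables of a clause $a$, and let $\partial x$ be the set of clauses that contain $x$. For $x\in\partial a$ let $s(x,a)$ be the value of $x$ that makes its literal in $a$ false. Belief Propagation (`BP') computes messages $X^{(\ell)}_{x\to a}$, which estimate the probability that this literal is false, and
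\begin{equation}\label{equ}
u^{(\ell)}_{a\to x}=\prod_{y\in\partial a\setminus\{x\}}X^{(\ell)}_{y\to a}.
\end{equation}
If $x$ is assigned, then $X^{(\ell)}_{x\to a}$ is the indicator that $x$ has the value $s(x,a)$. Otherwise $X^{(0)}_{x\to a}=1/2$ and
\begin{equation}\label{eqX}
X^{(\ell+1)}_{x\to a}=\frac{Z(s(x,a))}{Z(0)+Z(1)},\qquad\text{where}\quad
Z(s)=\prod_{b\in\partial x\setminus\{a\}:\,s(x,b)=s}\bigl(1-u^{(\ell)}_{b\to x}\bigr),
\end{equation}
with the convention $0/0=1/2$. For an integer $\omega\geq1$ the \emph{BP marginal} of an unassigned variable is $\mu_x=Z(1)/(Z(0)+Z(1))$, where now $\ell=\omega-1$ and no clause is omitted from the products.

The algorithm $\BPGD_\omega$ goes through $x=x_1,\ldots,x_n$. It computes $\mu_x$ given the values chosen so far, and sets $x$ to $1$ with probability $\mu_x$ and to $0$ otherwise. Up to a shift of $\omega$ by one, this is the algorithm studied in \cite{CO17}.

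\subsection{The threshold of \BPGD}
With $\omega$ rounds BP cannot see chains of implications longer than $\omega$. We therefore measure success by the number $\V$ of clauses that the output violates, and ask whether $\V/n$ vanishes as $\omega$ grows. The benchmark is $\bar V=\rho n/k$, the expected number of clauses that a random assignment violates.

\begin{theorem}\label{thm_main}
There are absolute constants $c,C>0$ such that the following holds for all $k\geq3$, $d>0$ and $\omega\geq1$. As $n\to\infty$, the ratio $\V/\bar V$ converges in probability to a number $v=v(d,k,\omega)$.
\begin{enumerate}[(i)]
\item If $\rho\leq c$, then $v\leq(C\rho)^{\omega/2}\leq2^{-\omega}$.
\item If $\rho\geq2$, then $v\geq1-C\sqrt{\rho^{-1}\log\rho}$.
\end{enumerate}
\end{theorem}

Part (i) is the main result. It shows that the errors of BP do not build up over the $n$ steps of the algorithm. Part (ii) shows that the range of densities in (i) is best possible up to a constant factor. It complements \cite{CO17}, which permits any $\omega=\omega(n)$ but only rules out exact solutions.

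\subsection{Satisfying assignments}
In the regime of Theorem~\ref{thm_main}(i) the output is close to a true solution. Section~\ref{sec_over_repair} describes a simple polynomial time procedure \Repair\ with the following property.

\begin{theorem}\label{thm_repair}
There is an absolute constant $c>0$ such that for all $k\geq3$, $\rho\leq c$ and $\eps>0$ there is $\omega_0$ with the following property. If $\omega\geq\omega_0$, then with probability at least $1-\eps-o(1)$ the procedure \Repair\ turns the output of $\BPGD_\omega$ into a satisfying assignment of $\F$ by changing at most $\eps n$ variables.
\end{theorem}

By a diagonal argument there is a sequence $\omega(n)\to\infty$ for which, with high probability, \BPGD\ violates $o(n)$ clauses and $o(n)$ corrections yield a satisfying assignment.

These theorems fall short of the complete picture that \cite{XOR} provides for XORSAT. They do not identify the sharp constant, they do not cover BP iterated to convergence, and exact solutions require the final correction.

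\section{Overview}

The heart of the matter is to show that \BPGD\ sets the variables of a given clause to false with probability $O(2^{-k})$, with an absolute implied constant. If the clause were deleted from a tree formula, this would be clear, because its signs would be independent of the run. But the clause sends messages, these alter earlier decisions nearby, and those decisions feed back into the marginals of its variables. Adding up the absolute values of such effects is hopeless, since on the undecimated formula the total grows by a factor of about $\rho k$ per round of BP. Instead we bound the \emph{information} that the run acquires about the signs, which is governed by the squares of the effects. We handle the feedback by handing all messages from outside a subtree to an adversary.

\subsection{Times and trees}
Give each variable $x$ an independent uniform \emph{time} $\tau_x\in[0,1]$. By symmetry we may assume that \BPGD\ treats the variables in the order of their times. From now on $\mu_x$ is the marginal used at time $\tau_x$. The \emph{distance} between two variables is the least number of clauses on a path that joins them.

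Let $\TT_h$ be the following random tree formula. Its root $r$ is a variable. Each variable at depth (distance from $r$) less than $h$ has $\Po(d)$ child clauses, and each clause has $k-1$ child variables. All signs and times are independent and uniform. The root also carries an independent uniform sign for a parent clause, which is not part of $\TT_h$. Let $\hat\TT_h$ consist of one clause whose $k$ variables are the roots of independent copies of $\TT_h$.

\begin{proposition}\label{prop_local}
Run $\BPGD_\omega$ on these trees. For $t\in[0,1]$ the limits
\[v=\lim_{h\to\infty}2^k\,\pr[\text{the top clause of $\hat\TT_h$ is violated}],\qquad
\beta(t)=\lim_{h\to\infty}\ex\bigl[|\mu_r-\tfrac12|\one\{\tau_r\leq t\}\bigr]\]
exist. On $\F$ we have $\V/\bar V\to v$ in probability and in mean, and $n^{-1}\ex\sum_x|\mu_x-\frac12|\one\{\tau_x\leq t\}\to\beta(t)$.
\end{proposition}

\subsection{Controlled trees}\label{sec_control}
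A \emph{system} consists of finitely many variables with distinct times. At the time of a variable $w$ a \emph{controller} picks a number in $[0,1]$. Then $w$ receives a random value, whose distribution is a prescribed function of this number and of the earlier values in the system. A \emph{payoff} $f$ is a bounded non-negative function of the numbers and the values. We let $\val(f)$ be the supremum of its expectation over all controllers. It suffices to consider controllers that are deterministic functions of the earlier values.

\begin{fact}\label{fact_product}
Run several systems with disjoint sets of times side by side, under one controller who sees the entire past and may use further randomness. If $f_i$ is a payoff of the $i$th system, then $\ex\prod_if_i\leq\prod_i\val(f_i)$.
\end{fact}
\begin{proof}
Let $M_i$ be the supremum of the conditional expectation of $f_i$ given the history of the $i$th system. Whichever number is picked, a step of the $i$th system does not increase $M_i$ in conditional expectation, and it leaves the other $M_j$ unchanged. Hence $\prod_iM_i$ is a supermartingale.
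\end{proof}

We need two kinds of systems. The \emph{tree system} is \BPGD\ on $\TT_h$, where the number $u_w$ picked at time $\tau_w$ serves as the message from the parent clause to $r$ in the computation of $\mu_w$. We call the system \emph{uncontrolled} if all $u_w$ are $0$. In that case the run does not depend on the sign of the root. Let $X^{(\ell)}(t)$ be the message from $r$ to the parent clause just before time $t$. It is a function of the values in the tree alone.

The \emph{clause system} consists of $K$ independent tree systems $T_1,\ldots,T_K$ of the same height whose roots share their parent clause. For $w\in T_j$ let $\ell(w)=\omega-1-\mathrm{depth}(w)$. The controller picks $z_w\in[0,1]$, and $T_j$ is fed the number
\begin{equation}\label{eqclause}
u_w=z_w\prod_{i\neq j}X_i^{(\ell(w))}(\tau_w).
\end{equation}
If $\ell(w)<0$, then $\mu_w$ does not depend on $u_w$ and we let $u_w=0$.

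These definitions mirror the algorithm. Run \BPGD\ on a tree formula and pick $K$ variables of a clause $a$. Then the branches that hang from these variables evolve as a clause system, in which $z_w$ is the product of the messages $X^{(\ell(w))}_{y\to a}$ from the other variables $y$ of $a$.

As the trees are random, so is $\val(f)$. We write $\Val(f)=\ex[\val(f)]$. Equivalently, $\Val(f)$ is the best expected payoff of a controller who knows the trees, with all their signs and times.

\subsection{The main estimate}
In a partially assigned tree formula we say that $y$ \emph{blocks} a clause $a\in\partial y$ if either $y$ has the value $s(y,a)$, or $y$ is unassigned and is warned by a clause $b$ with $s(y,b)\neq s(y,a)$. Here $b$ \emph{warns} $y$ if all other variables of $b$ block $b$. Thus a blocking literal is false or is implied to be false by unit clause propagation. Let
\[\delta(t)=\rho\exp(-k(1-t)/20).\]

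\begin{proposition}\label{prop_main}
There are absolute constants $0<\delta_0<1$ and $C$ such that the following holds for all $k,d,\omega,h$ and all $t\in[0,1]$ with $\delta(t)\leq\delta_0$.
\begin{enumerate}[(i)]
\item In the tree system, given that $\tau_r\geq t$, we have $\Val|X^{(\ell)}(t)-\frac12|\leq C\sqrt{\delta(t)}$ for all $\ell\geq0$.
\item In the clause system with $K$ trees,
\[\Val\one\{\text{at some moment before time $t$ all $K$ roots block the clause}\}\leq C\,2^{-K}\bigl(1-0.3(1-t)\bigr)^K.\]
\end{enumerate}
\end{proposition}

If $\rho\leq\delta_0$, then we may take $t=1$. Part (ii) then says that all $K$ literals end up false with probability at most $C2^{-K}$, whatever the rest of the formula does. If $\rho$ is large, part (i) says that \BPGD\ essentially tosses fair coins until only $O(n\log\rho/k)$ variables remain. Theorem~\ref{thm_main}(ii) follows from this by an entropy argument.

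\subsection{Conflicts}
To obtain Theorem~\ref{thm_main}(i) we trace a violated clause back to a long chain of implications.

\begin{proposition}\label{prop_path}
Run $\BPGD_\omega$ on a finite tree formula and let $L=\lceil\omega/2\rceil$. Almost surely, each clause $a$ violated by the output is the start of a path $a=c_0,y_1,c_1,\ldots,y_L,c_L$ such that, for each $1\leq i\leq L$, all variables of $c_i$ block $c_i$ at some moment before time $\tau_{y_i}$.
\end{proposition}

A path can be continued in about $dk$ ways. Proposition~\ref{prop_main}(ii), averaged over $t=\tau_{y_i}$, shows that each step has probability $O(2^{-k}/k)$. The expected number of such paths therefore decays as $O(\rho)^L$.

\subsection{The correction}\label{sec_over_repair}
Given an assignment $\sigma$, call a variable of a clause \emph{true in} that clause if its literal is true under $\sigma$. The procedure \Repair\ starts from $U=\emptyset$ and performs two steps.
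\begin{enumerate}[(1)]
\item While some clause has at most two variables in $U$, and all variables that are true in it lie in $U$, \emph{select} such a clause and add its first three variables to $U$.
\item Match the clauses with at least three variables in $U$ to distinct variables of $U$ that they contain. Set each matched variable so as to satisfy its clause.
\end{enumerate}
After step (1) every clause has a true variable outside $U$ or at least three variables in $U$. Hence, if the matching exists, the result is a satisfying assignment. To bound $|U|$ we transfer Proposition~\ref{prop_main} to growing sets of clauses of the finite formula.

\begin{proposition}\label{prop_joint}
There is an absolute constant $C\geq1$ such that the following holds for $\rho\leq\delta_0$, any fixed $\omega$ and large $n$. Let $H$ be a list of at most $\log^2n$ clauses on $x_1,\ldots,x_n$ with fixed variables and independent uniform signs. Let $H'$ be a sub-list. Suppose that each $a\in H'$ comes with a set $S_a\subseteq\partial a$ of at least $k-3$ variables that occur in no other clause of $H$. Run $\BPGD_\omega$ on $\F\cup H$. Then the probability that every $y\in S_a$ receives the value $s(y,a)$, for all $a\in H'$, is at most $(C2^{-k})^{|H'|}$.
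\end{proposition}

\subsection{Discussion}
The closest earlier results are \cite{CO17} and \cite{XOR}. The idea behind Theorem~\ref{thm_main}(ii), namely that the marginals stay close to $1/2$ for too long, is due to Coja-Oghlan \cite{CO17}. He controls BP by quasi-randomness and tolerates a linear number of exceptional variables. A positive result has to deal with exactly those variables, and with the last $O(n/k)$ steps, where the messages are far from uniform. Further negative results concern the idealised decimation process \cite{COPP}, Survey Propagation \cite{Het}, and general local or low-degree algorithms \cite{BH,GS,Yung}. Recent experiments with BP-guided samplers appear in \cite{BGKM}.

We do not claim a new record for solving random $k$-SAT. Unit Clause and its variants also work at densities of order $2^k/k$ \cite{CF,FS}, and the algorithm \texttt{Fix} reaches $(1-o_k(1))2^k\log k/k$ \cite{Fix}. The point is to understand \BPGD\ itself. Work on the uniform distribution over solutions, such as the counting algorithm for densities $2^k/\mathrm{poly}(k)$ in \cite{CLWYY} or the reconstruction threshold in \cite{WYYZ}, does not describe the distribution that \BPGD\ generates. Our proofs never refer to the uniform distribution over solutions.

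Several ingredients have precedents. Locality via chains of decreasing times appears in \cite{GS,NO}. Nam, Sly and Zhang \cite{NSZ} use sums of squared influences to construct Ising models on trees as factors of i.i.d.\ beyond uniqueness. Lemma~\ref{lem_switch} is a variant of known chain rules for the Hellinger distance \cite{Jay}. Stopping an adversary when an information budget runs out resembles the privacy filters of \cite{RRUV}. The matching step of \Repair\ follows \cite{Fix}, and its analysis uses witness structures in the spirit of \cite{MT}. The new step is the induction over controlled trees in Section~\ref{sec_main}, and in particular Lemma~\ref{lem_clause}.

It remains open to find the sharp constant, to treat an unbounded number of rounds, and to decide whether the output of \BPGD\ is close to uniform on the set of solutions.

\subsection{Preliminaries and organisation}
The letters $C,C_0,C_1,\ldots$ denote absolute constants, and $C$ may change from line to line. Asymptotic notation such as $o(1)$ refers to $n\to\infty$ with $d,k,\omega$ fixed. We use the Mecke formula for Poisson processes: the expected number of tuples of distinct clauses with some property is obtained by adding a fixed tuple to the formula, computing the probability of the property, and summing against the intensity. On $\TT_h$ this means that, in a sum over paths, the branches off the path are independent trees of the same type.

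Section~\ref{sec_local} proves Proposition~\ref{prop_local}, and Section~\ref{sec_main} proves Proposition~\ref{prop_main}. Section~\ref{sec_thm} contains the proofs of Proposition~\ref{prop_path} and Theorem~\ref{thm_main}. Section~\ref{sec_repair} proves Proposition~\ref{prop_joint} and Theorem~\ref{thm_repair}.

\section{Proof of Proposition~\ref{prop_local}}\label{sec_local}

A \emph{chain} is a sequence of variables with decreasing times in which consecutive variables are at distance at most $\omega$. We call $\TT_R$ \emph{sealed} if no chain that starts at depth at most $\omega$ reaches a depth greater than $R-\omega$.

\begin{lemma}\label{lem_sealed}
The probability that $\TT_R$ is sealed tends to $1$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Suppose that a chain starts at depth at most $\omega$ and ends at depth at least $J(\omega+1)$. For $1\leq j\leq J$ let $p_j$ be the variable at depth $j(\omega+1)$ on the path from $r$ to the end of the chain. Let $w_j$ be the first element of the chain in the subtree of $p_j$. Its predecessor lies outside this subtree, so $w_j$ is within distance $\omega$ of $p_j$. Hence $w_1,\ldots,w_J$ have distinct depths, and their times decrease.

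The paths from $r$ to $p_J,w_1,\ldots,w_J$ form a subtree with at most $J(2\omega+1)$ clauses. Its shape is specified by where each $w_j$ branches off and at what depth it lies. Therefore the expected number of tuples $(p_J,w_1,\ldots,w_J)$ of this form, disregarding times, is at most $B^J$ for some $B=B(d,k,\omega)$. The times decrease with probability $1/J!$, and $B^J/J!\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_local}]
Give each variable an independent uniform coin in $[0,1]$, and set $x$ to $1$ iff its coin is less than $\mu_x$. The marginal $\mu_x$ depends only on the formula within distance $\omega$ of $x$ and on the earlier values there. So if the depth-$R$ neighbourhood of a variable is a sealed tree, then this neighbourhood, with its times and coins, determines the marginal and the value of that variable. The same goes for the variables of a clause whose $k$ branches are sealed, because a chain that crosses the clause enters the next branch at depth less than $\omega$.

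By Lemma~\ref{lem_sealed} the two limits exist. The depth-$R$ neighbourhoods of a variable of $\F$ and of an added random clause converge in distribution to $\TT_R$ and $\hat\TT_R$. Together with the Mecke formula this gives the convergence of the expectations. Two added clauses have asymptotically independent neighbourhoods. Hence $\ex[\V^2]/\bar V^2\to v^2$, and Chebyshev's inequality completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop_main}}\label{sec_main}

\subsection{Influences}
For $p,q\in[0,1]$ let
\[D(p,q)=\min\{1,|\logit p-\logit q|\},\qquad D'(p,q)=\min\{1,|\log(1-p)-\log(1-q)|\},\]
where $\logit p=\log(p/(1-p))$ and both quantities are $0$ if $p=q$.

\begin{lemma}\label{lem_lip}
\begin{enumerate}[(i)]
\item If one input of \eqref{eqX} changes from $u$ to $u'$, then the output moves by at most $D'(u,u')$ with respect to $D$. The same holds for the marginal $\mu_x$.
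\item For $W,p,q\in[0,1]$ we have $D'(Wp,Wq)\leq2W\,D(p,q)$. In particular, $D'(u,0)\leq2u$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we may assume that $u\neq u'$ and $D'(u,u')<1$, so that $u,u'<1$. If $Z(0)$ or $Z(1)$ vanishes, then the output does not change. Otherwise its logit changes by $\pm(\log(1-u)-\log(1-u'))$.

For (ii), the derivative of $-\log(1-Wp)$ with respect to $\logit p$ is $Wp(1-p)/(1-Wp)\leq W$. This settles the case $D(p,q)<1$. If $D(p,q)=1$, use $D'(Wp,Wq)\leq\min\{1,-\log(1-W)\}\leq2W$.
\end{proof}

Consider the tree system. Let $w$ be a variable at depth $1\leq i\leq\omega$, and let $r=y_0,b_1,y_1,\ldots,b_i,y_i=w$ be the path to it. Using the messages just before time $\tau_w$, define
\begin{equation}\label{eqG}
W_l=\prod_{z\in\partial b_l\setminus\{y_{l-1},y_l\}}X^{(\omega-1-i+l)}_{z\to b_l},\qquad
G(w)=\one\{\tau_{y_1},\ldots,\tau_{y_{i-1}}>\tau_w\}\prod_{l=1}^i4W_l^2.
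\end{equation}
Let $G(r)=1$, and let $G(w)=0$ if $w$ has depth greater than $\omega$. The messages in \eqref{eqG} are the ones that enter the path from the side in the computation of $\mu_w$.

Let $\Delta_w$ be the $D$-distance between the marginals of $w$ computed with the numbers $u_w$ and $0$, given the same earlier values. An assigned variable on the path cuts off the influence of $u_w$. So applying Lemma~\ref{lem_lip} along the path yields
\begin{equation}\label{eqDelta}
\Delta_w^2\leq4u_w^2\,G(w)\,\one\{\tau_w\leq\tau_r\}.
\end{equation}
The next lemma explains why the squares are what matters.

\begin{lemma}\label{lem_switch}
Let $P,Q$ be two laws of some initial data followed by finitely many bits, and assume that the data have the same law under both. Let $p_s,q_s$ be the conditional probabilities that the $s$th bit is $1$, given the data and the earlier bits. Then $d_{\mathrm{TV}}(P,Q)\leq2\sqrt{\xi}$, where $\xi=\ex_P\sum_sD(p_s,q_s)^2$.
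\end{lemma}
\begin{proof}
We may assume that $\xi\leq1$. Let $P'$ draw the $s$th bit with probability $q_s$ if $D(p_s,q_s)<1$, and with probability $p_s$ otherwise. The function $\theta\mapsto\log(1+\mathrm e^\theta)$ has second derivative at most $1/4$. Hence for $D(p,q)<1$ the relative entropy between bits with means $p$ and $q$ is at most $D(p,q)^2/8$. The chain rule and Pinsker's inequality give $d_{\mathrm{TV}}(P,P')\leq\sqrt\xi/4$.

Let $\mathcal B$ be the event that $D(p_s,q_s)=1$ for some $s$. Then $P(\mathcal B)\leq\xi$, and $P'$ agrees with $Q$ outside $\mathcal B$. Thus $d_{\mathrm{TV}}(P',Q)\leq P'(\mathcal B)\leq\xi+\sqrt\xi/4$. The triangle inequality completes the proof.
\end{proof}

\subsection{One clause}
For the tree system let
\[\Gamma(t)=\sum_{w\neq r:\,\tau_w<t}\val(G(w)).\]
Fix $t_*\in[0,1]$. We call a height $h$ \emph{tame} if the tree system on $\TT_h$ satisfies the following for all $t\leq t_*$ and $\ell\geq0$, given any root time $\tau_r\geq t$.
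\begin{description}
\item[T1] $\Val|X^{(\ell)}(t)-\frac12|\leq1/30$.
\item[T2] $\Val\one\{\text{a child clause warns $r$ at some moment before time $t$}\}\leq0.3$.
\item[T3] $\ex\,\Gamma(t)\leq1$.
\end{description}
Since $X^2\leq\frac14+\frac32|X-\frac12|$ for $X\in[0,1]$, condition \textbf{T1} implies that
\begin{equation}\label{eqsquare}
\Val\bigl(X^{(\ell)}(t)^2\bigr)\leq0.3.
\end{equation}

The following lemma is the key step. While $j$ of its variables are unassigned, a clause typically sends messages that are exponentially small in $j$. So the $j$th last variable learns almost nothing about its sign. We give it an information budget of $j^{-4}$. If this budget is exceeded, we give up on the last $j$ variables. That costs a factor $2^j$, but it happens with probability only about $0.3^j$.

\begin{lemma}\label{lem_clause}
Consider the clause system with $K$ trees of a tame height, and condition on root times $\tau_1>\cdots>\tau_K$. Let $0\leq i\leq K$, and assume that $\tau_j\leq t_*$ for all $j>i$. For $j\leq i$ let $f_j\leq1$ be a payoff of $T_j$ with $\Val(f_j)\leq0.3$. For $j>i$ let $I_j$ be the indicator that the literal of the $j$th root ends up false. Then
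\[\Val\Bigl(\prod_{j\leq i}f_j\prod_{j>i}I_j\Bigr)\leq C_0\,2^{-K}\,0.7^i.\]
\end{lemma}
\begin{proof}
For $j>i$ define the payoffs $\Lambda_j=\sum_{w\in T_j}\Delta_w^2$ and $g_j=I_j\one\{\Lambda_j\leq j^{-4}\}$ of the tree system $T_j$. We claim that
\begin{equation}\label{eqg}
\Val(g_j)\leq\tfrac12+2j^{-2}.
\end{equation}
Take any controller of $T_j$. The term $\Delta_w$ is known before $w$ receives its value. So we can modify the controller to pick $0$ from the first step at which the running sum would exceed $j^{-4}$. Runs with $g_j=1$ are unaffected, and the modified controller always has $\Lambda_j\leq j^{-4}$. By Lemma~\ref{lem_switch}, applied with the tree as the initial data, its run is within total variation distance $2j^{-2}$ of the uncontrolled run. In the uncontrolled run $\ex I_j=1/2$, because the sign of the root is independent of its value. This proves \eqref{eqg}. As $\sum_j4j^{-2}<7$, we obtain
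\begin{equation}\label{eqgprod}
\prod_{j>J}\Val(g_j)\leq\mathrm e^7\,2^{J-K}\qquad(i\leq J\leq K).
\end{equation}

Considering the largest $J>i$ with $\Lambda_J>J^{-4}$, if there is one, we see that
\begin{equation}\label{eqsplit}
\prod_{j\leq i}f_j\prod_{j>i}I_j\leq\prod_{j\leq i}f_j\prod_{j>i}g_j+\sum_{J>i}J^4\Lambda_J\prod_{j>J}g_j.
\end{equation}
The trees are independent. So Fact~\ref{fact_product} and \eqref{eqgprod} show that the first product on the right has $\Val$ at most $\mathrm e^72^{-K}0.6^i$.

For the other terms, \eqref{eqclause} and \eqref{eqDelta} give
\[\Lambda_J\leq4\sum_{w\in T_J:\,\tau_w\leq\tau_J,\ \ell(w)\geq0}G(w)\prod_{j<J}X_j^{(\ell(w))}(\tau_w)^2.\]
Condition on the tree $T_J$ and fix $w$. This fixes $\tau_w\leq t_*$ and $\ell(w)$, and the roots of $T_1,\ldots,T_{J-1}$ have times greater than $\tau_w$. The factors $X_j^{(\ell(w))}(\tau_w)^2$ for $j<J$, the factor $G(w)$, and the factors $g_j$ for $j>J$ are payoffs of different trees. We apply Fact~\ref{fact_product}, average over the trees other than $T_J$ by means of \eqref{eqsquare} and \eqref{eqgprod}, and then sum over $w$. With \textbf{T3} this yields
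\[\Val\Bigl(\Lambda_J\prod_{j>J}g_j\Bigr)\leq4\cdot0.3^{J-1}\cdot\mathrm e^72^{J-K}\cdot\bigl(1+\ex\,\Gamma(\tau_J)\bigr)\leq C\,2^{-K}0.6^J.\]
Since $\sum_{J>i}J^40.6^J\leq C\,0.7^i$, the assertion follows from \eqref{eqsplit}.
\end{proof}

\begin{corollary}\label{cor_clause}
Consider the clause system with $K$ trees of a tame height and with uniform root times. Let $t\leq t_*$ and $\ell\geq0$. Then both payoffs
\[\prod_{j=1}^KX_j^{(\ell)}(t)^2\qquad\text{and}\qquad\one\{\text{at some moment before time $t$ all $K$ roots block the clause}\}\]
have $\Val$ at most $C_12^{-K}(1-0.3(1-t))^K$.
\end{corollary}
\begin{proof}
Condition on the root times and number the trees as in Lemma~\ref{lem_clause}. Let $N$ be the number of root times that are at least $t$. For the first payoff apply the lemma with $i=N$ and $f_j=X_j^{(\ell)}(t)^2$, using \eqref{eqsquare}.

Now suppose that all roots block the clause at a moment before time $t$. Then some number $i\geq N$ of them are unassigned at that moment. The roots $j>i$ are false, and each root $j\leq i$ is warned before time $\min\{t,\tau_j\}$. By \textbf{T2} and the lemma, the second payoff has $\Val$ at most $\sum_{i\geq N}C_02^{-K}0.7^i\leq4C_02^{-K}0.7^N$.

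Finally, $N$ is binomial with parameters $K$ and $1-t$, so $\ex\,0.7^N=(1-0.3(1-t))^K$.
\end{proof}

\subsection{The induction}

\begin{lemma}\label{lem_ind}
There are absolute constants $\delta_0,C$ with the following property. Assume that $\delta(t_*)\leq\delta_0$ and that all heights less than $h$ are tame. Then for $\TT_h$ and $t\leq t_*$ the left hand sides of \textbf{\upshape T1}--\textbf{\upshape T3} are at most $C\sqrt{\delta(t)}$, and $h$ is tame.
\end{lemma}
\begin{proof}
For $h=0$ all three quantities vanish, so let $h\geq1$. Write $\delta=\delta(t)$.

We begin with \textbf{T3}. Consider a path as in \eqref{eqG} with $\tau_w=1-x$. The $k-2$ side branches at each clause $b_l$ form a clause system of a tame height, and $W_l^2$ is a payoff of this system. By Fact~\ref{fact_product}, $\val(G(w))$ is at most the indicator in \eqref{eqG} times $\prod_l4\val(W_l^2)$. The indicator has mean $x^{i-1}$, and the expected number of paths of length $i$ is at most $(d(k-1))^i$. Since $k-2\geq k/3$, we have $(1-0.3x)^{k-2}\leq\mathrm e^{-kx/10}$. Hence Corollary~\ref{cor_clause} gives, with $A=16C_1$,
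\[\ex\,\Gamma(t)\leq\sum_{i\geq1}\int_{1-t}^1x^{i-1}\bigl(A\rho k\,\mathrm e^{-kx/10}\bigr)^i\dd x.\]
As $kx\,\mathrm e^{-kx/20}\leq8$, for $x\geq1-t$ we have $A\rho kx\,\mathrm e^{-kx/10}\leq8A\delta$. This is at most $1/2$ if $\delta_0$ is small. Therefore
\begin{equation}\label{eqGamma}
\ex\,\Gamma(t)\leq2A\rho\int_{1-t}^1k\,\mathrm e^{-kx/10}\dd x\leq20A\delta.
\end{equation}

For \textbf{T1} and \textbf{T2} fix a controller. Let $P$ be the law of the tree together with the values assigned before time $t$. Let $Q$ be the corresponding law when the subtree of every variable at depth one runs as an uncontrolled tree system. Take $w$ as in \eqref{eqG}. Under $P$, in the computation of $\mu_w$, the subtree of $y_1$ is fed the message of $b_1$, which is at most $W_1$. Under $Q$ it is fed $0$. By \eqref{eqDelta}, applied to this subtree, the squared $D$-distance between the two marginals of $w$ is at most $G(w)$. For $w$ at depth greater than $\omega$ the two marginals coincide. So Lemma~\ref{lem_switch} and \eqref{eqGamma} yield
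\begin{equation}\label{eqPQ}
d_{\mathrm{TV}}(P,Q)\leq2\sqrt{20A\delta}.
\end{equation}

Under $Q$ the subtrees evolve independently of each other, and independently of the signs of $r$ in its child clauses. We may assume that $\ell\geq1$. For a child clause $b$ let $u_b$ be the message $u^{(\ell-1)}_{b\to r}$ just before time $t$. A child variable of $b$ is assigned by then with probability $t$, in which case its literal is false with probability $1/2$. Otherwise \eqref{eqsquare} applies. Thus
\[\ex_Q\sum_bu_b^2\leq d\bigl(t/2+0.3(1-t)\bigr)^{k-1}=2\rho\bigl(1-0.4(1-t)\bigr)^{k-1}\leq2\delta.\]
With probability at least $1-8\delta$ all $u_b$ are at most $1/2$. In that case $\logit X^{(\ell)}(t)=\sum_b\pm\log(1-u_b)$ with independent uniform signs. Given the $u_b$, this sum has second moment at most $4\sum_bu_b^2$. Since $|X-\frac12|\leq|\logit X|/4$, we conclude that
\begin{equation}\label{eqQ1}
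\ex_Q|X^{(\ell)}(t)-\tfrac12|\leq4\delta+\sqrt\delta.
\end{equation}

Next let $N$ be the number of child variables of $b$ whose time is at least $t$. We split according to the number $i\geq N$ of unassigned child variables, as in the proof of Corollary~\ref{cor_clause}. By independence and \textbf{T2} for height $h-1$,
\begin{equation}\label{eqQ2}
Q[\text{$r$ is warned before time $t$}]\leq d\,\ex\sum_{i\geq N}2^{-(k-1-i)}0.3^i\leq5\rho\bigl(1-0.4(1-t)\bigr)^{k-1}\leq5\delta.
\end{equation}
The bounds \eqref{eqGamma}--\eqref{eqQ2} hold for every controller, which proves the first assertion. The constants in them do not depend on $\delta_0$. So $h$ is tame if $\delta_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
Take $t_*=t$. By Lemma~\ref{lem_ind} and induction, all heights are tame and (i) holds. Part (ii) then follows from Corollary~\ref{cor_clause}.
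\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_thm}

\subsection{Proof of Proposition~\ref{prop_path}}
At any moment of the run, call a non-empty set $W$ of clauses a \emph{conflict} if it is connected through unassigned variables and each variable of each clause in $W$ is of one of two kinds:
\begin{itemize}
\item a \emph{leaf}, which is assigned and whose literal in that clause is false;
\item an \emph{inner} variable, which is unassigned and occurs in exactly two clauses of $W$, with opposite signs.
\end{itemize}
As the formula is a finite tree, every conflict has a leaf, and each of its clauses is blocked by all of its variables. A violated clause is a conflict by itself.

Let $\mathcal H$ be the graph that joins a clause $c$ to a variable $y\in\partial c$ if at some moment $c$ lies in a conflict in which $y$ is inner. At that moment $y$ is unassigned and all variables of $c$ block $c$. So it suffices to find a path in $\mathcal H$ from $a$ to a clause that passes through at least $\omega/2$ variables.

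Among all conflicts, at all moments, that meet the component of $a$ in $\mathcal H$, choose a conflict $W$ whose last leaf $z$ is assigned as early as possible. All of $W$ lies in that component. Consider the moment just before $z$ is assigned, and root $W$ at $z$. The clause $b\in W$ that contains $z$ has level $1$, the clauses below it have level $2$, and so on.

We first exclude the following situation at this moment: $y$ is either $z$ or an inner variable, $c'\in W$ is its child clause, and some clause $c''$ with $s(y,c'')\neq s(y,c')$ has $u^{(\ell)}_{c''\to y}=1$ for some $\ell$. By \eqref{equ} and \eqref{eqX}, each other variable of $c''$ is then either assigned with a false literal, or is unassigned and receives a message $u^{(\ell-1)}=1$ from a clause in which it has the opposite sign. Unfolding this gives a subtree with top clause $c''$. Together with the part of $W$ from $c'$ downwards, it forms a conflict. This conflict contains $c'$, and all its leaves are assigned before $z$, contrary to the choice of $W$.

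Now suppose that $W$ has at most $\omega$ levels. We claim that each clause $c\in W$ of level $l$ sends the message $u^{(\omega-l)}=1$ to its parent, and argue from the bottom up. The leaves below $c$ send $X=1$. An inner variable $y$ below $c$ receives $u^{(\omega-l-1)}=1$ from its child clause, so one of the two products in \eqref{eqX} vanishes. By the previous paragraph the other one does not. Hence $X^{(\omega-l)}_{y\to c}=1$, and the claim follows. In particular $u^{(\omega-1)}_{b\to z}=1$. By the previous paragraph again, the BP marginal of $z$ gives probability $0$ to the value $s(z,b)$. But $z$ receives this value, which almost surely does not happen.

Thus $W$ has more than $\omega$ levels. It therefore contains two clauses joined by a path through $\omega$ variables. The component of $a$ is a tree, so the path from $a$ to one of these two clauses passes through at least $\omega/2$ variables.\qed

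\subsection{Proof of Theorem~\ref{thm_main}(i)}
The convergence of $\V/\bar V$ is part of Proposition~\ref{prop_local}. Let $\rho\leq\delta_0$, so that Proposition~\ref{prop_main} applies for all $t\in[0,1]$. If the top clause $a$ of $\hat\TT_h$ is violated, then there is a path as in Proposition~\ref{prop_path}. The expected number of paths $a=c_0,y_1,\ldots,y_L,c_L$ in the tree is at most $k\,d^L(k-1)^{L-1}$.

Fix such a path and the times of $y_1,\ldots,y_L$. The branches at the variables of $c_i$ that are not on the path form a clause system with $K\in\{k-2,k-1\}$ trees. These $L+1$ systems are built from independent trees. For $c_0$ all $K$ literals must end up false. By Proposition~\ref{prop_main}(ii) with $t=1$, this payoff has $\Val$ at most $C2^{-k}$. For $i\geq1$ all $K$ roots must block $c_i$ at some moment before time $\tau_{y_i}$. The times $\tau_{y_i}$ are independent and uniform, and the $\Val$ of this payoff, averaged over $\tau_{y_i}$, is at most
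\[C2^{-k}\int_0^1(1-0.3x)^{k-2}\dd x\leq\frac{C2^{-k}}{0.3(k-1)}.\]
By Fact~\ref{fact_product} and a union bound,
\[\pr[a\text{ is violated}]\leq k\,d^L(k-1)^{L-1}\cdot C2^{-k}\Bigl(\frac{C2^{-k}}{k-1}\Bigr)^L\leq2^{-k}(C_2\rho)^L\]
for an absolute constant $C_2$ and all $h$. If $\rho\leq\min\{\delta_0,1/(4C_2)\}$, then $v\leq(C_2\rho)^{\omega/2}\leq2^{-\omega}$.\qed

\subsection{Proof of Theorem~\ref{thm_main}(ii)}
Let $\sigma$ be the output of the algorithm. Let $I$ be the relative entropy of the law of $(\F,\tau,\sigma)$ with respect to the law under which $\sigma$ is uniform and independent of $(\F,\tau)$. Let $\mathrm h$ be the binary entropy function. The chain rule and the concavity of $\mathrm h$ give
\[I=\ex\sum_x\bigl(\log2-\mathrm h(\mu_x)\bigr)\leq2\,\ex\sum_x|\mu_x-\tfrac12|.\]
Let $t_1=\max\{0,1-20k^{-1}\log(\rho/\delta_0)\}$. If $t_1>0$, then $\delta(t_1)=\delta_0$. In the uncontrolled tree system we have $|\mu_r-\frac12|=|X^{(\omega)}(\tau_r)-\frac12|$. So Proposition~\ref{prop_main}(i) shows that
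\[\beta(t_1)\leq C\int_0^{t_1}\sqrt{\delta(t)}\dd t\leq C/k.\]
Each variable with a later time contributes at most $1/2$ to $\sum_x|\mu_x-\frac12|$. Hence, for $\rho\geq2$, Proposition~\ref{prop_local} yields
\begin{equation}\label{eqI}
I\leq Cn\,k^{-1}\log\rho+o(n).
\end{equation}

If $\sigma$ is independent of $\F$, then $\V$ has distribution $\Po(\bar V)$. The variational formula for relative entropy therefore implies that for all $\lambda>0$,
\[\lambda\,\ex[\bar V-\V]\leq I+\bar V(\mathrm e^{-\lambda}-1+\lambda)\leq I+\bar V\lambda^2/2.\]
Optimising over $\lambda$ gives $\ex[\bar V-\V]\leq\sqrt{2\bar VI}$. Since $\bar V=\rho n/k$, the assertion follows from \eqref{eqI}.\qed

\section{Proof of Theorem~\ref{thm_repair}}\label{sec_repair}

\subsection{Proof of Proposition~\ref{prop_joint}}
We may assume that $H'$ is non-empty. By Lemma~\ref{lem_sealed} choose $R$ such that $\TT_R$ is sealed with probability at least $1-2^{-k}/k$. For each $a\in H'$ and $y\in S_a$ take an independent copy $T_y$ of $\TT_R$, whose root sign serves as the sign of $y$ in $a$.

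We generate $\F$ from these trees by the usual exploration. Label the root of $T_y$ with $y$. Label the children of each clause with $k-1$ distinct uniformly random variables, different from the label of its parent. Go through the vertices of depth less than $R$, tree by tree and in breadth-first order. A vertex whose label has not been processed before contributes its child clauses to $\F$, except for those that contain a previously processed label. Each label keeps the time of its first occurrence. At the end add the clauses that contain no processed label, and the missing times, independently. By Poisson thinning the result has the law of $\F$.

Call $T_y$ \emph{spoilt} if one of its labels occurs twice among all the trees, or if one of its non-root labels is a variable of $H$. An unspoilt tree is exactly the depth-$R$ neighbourhood of $y$ in $\F$, and it meets $H$ only in $y$.

With probability $1-\exp(-n^{\Omega(1)})$ the trees have at most $n^{1/4}$ variables in total. The exceptional probability is negligible compared with $2^{-k\log^2n}$. Given such trees, each new label hits an earlier label or a variable of $H$ with conditional probability $O(n^{-3/4})$. Each hit spoils at most two further trees. So for large $n$ the number $s$ of spoilt trees satisfies
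\begin{equation}\label{eqspoilt}
\ex[2^{ks}\mid\text{trees}]\leq\bigl(1+O(n^{-3/4})\bigr)^{n^{1/4}}\leq2.
\end{equation}

Now condition on the trees, the formula and all times. Call $a\in H'$ \emph{intact} if all $T_y$ with $y\in S_a$ are sealed and unspoilt. For such a clause consider the variables of these trees that lie on chains starting at depth at most $\omega$. They are assigned exactly as in the clause system built from $(T_y)_{y\in S_a}$, with the messages of the remaining variables of $a$ providing the numbers $z_w$. The other variables of the trees do not affect them, and can be simulated with fresh randomness.

Let $\nu_a$ be the $\val$, in this clause system, of the event that all literals in $S_a$ end up false. Let $\chi_a$ be the indicator that some $T_y$ with $y\in S_a$ is not sealed. By Fact~\ref{fact_product}, the conditional probability of the event in the proposition is at most
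\[\prod_{a\text{ intact}}\nu_a\leq2^{ks}\prod_{a\in H'}\bigl(\nu_a+\chi_a+2^{-k}\bigr).\]
The factors of the last product are independent functions of the trees. We have $\ex\chi_a\leq2^{-k}$, and Proposition~\ref{prop_main}(ii) with $t=1$ gives $\ex\nu_a\leq C2^{3-k}$. Together with \eqref{eqspoilt} this completes the proof.\qed

\subsection{Witnesses}
Apply \Repair\ to the output of $\BPGD_\omega$. For $y\in U$ let $c(y)$ be the clause whose selection put $y$ into $U$. Then $y$ is one of the first three variables of $c(y)$, and $y$ is not true in $c(y)$. A selected clause $a$ has at most two true variables, and these entered $U$ before $a$ was selected. Define its \emph{witness} recursively by
\[W(a)=\{a\}\cup\bigcup_{y\text{ true in }a}W(c(y)).\]

\begin{lemma}\label{lem_witness}
If $\rho$ is at most a small absolute constant and $n$ is large, then for all $L\leq\log^2n$ the expected number of selected clauses $a$ with $|W(a)|=L$ is at most $2^{1-L}n$.
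\end{lemma}
\begin{proof}
List $W(a)$ in breadth-first order, starting from $a$. For each true variable $y$ of a listed clause, append $c(y)$ as a child of that clause unless it has been listed already. This yields a plane tree with $L$ vertices, for which there are at most $4^L$ choices. Each link of the tree identifies a position of the parent (at most $k$ choices) with one of the first three positions of the child. No position takes part in two links, and each clause takes part in at most three.

Suppose that the $L$ clauses contain $(k-1)L+1-q$ distinct variables. Then there are $q$ further identifications of positions, which can be chosen in at most $(kL)^{2q}$ ways and affect at most $4q$ clauses. In an unaffected clause every true variable has a child. So at least $k-3$ of its variables are false and occur in no other clause of $W(a)$.

Each ordered $k$-tuple of distinct variables carries a Poisson number of clauses, with mean at most $2d/(kn^{k-1})$. By the Mecke formula and Proposition~\ref{prop_joint}, the expected number in question is at most
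\[\sum_{q\geq0}(12k)^L(kL)^{2q}\,n^{(k-1)L+1-q}\Bigl(\frac{2d}{kn^{k-1}}\Bigr)^L(C2^{-k})^L\,2^{4kq}
=n(24C\rho)^L\sum_{q\geq0}\Bigl(\frac{2^{4k}k^2L^2}n\Bigr)^q.\]
This is at most $2^{1-L}n$ if $24C\rho\leq1/2$ and $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_repair}]
We may assume that $\eps\leq1/(16dk^2)$. Suppose that some witness has more than $\log^2n$ clauses, and consider the first selected clause with such a witness. One of the at most two witnesses from which it is built has between $\frac13\log^2n$ and $\log^2n$ clauses. By Lemma~\ref{lem_witness} this has probability $o(1)$.

Fix an integer $S$. By the same lemma, the expected number of selected clauses with $S\leq|W(a)|\leq\log^2n$ is at most $2^{2-S}n$. Every witness is connected and contains a violated clause, namely its earliest selected member. So a selected clause with $|W(a)|<S$ is within $S$ steps of a violated clause. Let $N_S(b)$ be the number of clauses within $S$ steps of $b$. Then $\ex\sum_bN_S(b)^2\leq B^2n$ for some $B=B(d,k,S)$. By Cauchy--Schwarz and Theorem~\ref{thm_main}(i),
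\[\ex\sum_{b\text{ violated}}N_S(b)\leq B\sqrt{n\,\ex\V}\leq\bigl(B2^{-\omega/2}+o(1)\bigr)n.\]
Choose $S$ and then $\omega_0$ such that $2^{2-S}+B2^{-\omega_0/2}\leq\eps^2/3$. Each selected clause adds at most three variables to $U$. Hence, for $\omega\geq\omega_0$, Markov's inequality gives $\pr[|U|>\eps n]\leq\eps+o(1)$.

It remains to find the matching. If $|U|\leq\eps n$ and Hall's condition fails, then for some $j\leq\eps n$ there are $j$ variables and more than $j$ clauses that each contain at least three of them. For a fixed set of $j$ variables the number of such clauses is Poisson with mean at most $dk^2j^3/n^2$. So this event has probability at most
\[\sum_{1\leq j\leq\eps n}\Bigl(\frac{\mathrm en}j\Bigr)^j\Bigl(\frac{\mathrm e\,dk^2j^2}{n^2}\Bigr)^j=\sum_{1\leq j\leq\eps n}\Bigl(\frac{\mathrm e^2dk^2j}n\Bigr)^j=o(1).\]
Thus with probability at least $1-\eps-o(1)$ the matching exists, and \Repair\ returns a satisfying assignment that differs from the output of \BPGD\ on at most $|U|\leq\eps n$ variables.
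\end{proof}

\end{document}
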